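# Unconditional frames and bases of translates: a classification on locally compact groups, and the Gabor problem for 1 < p < 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev and Tselishchev proved that $L^p(\mathbb R)$, $1\le p\le2$, has no unconditional Schauder frame of translates. We determine all second countable locally compact groups $G$ and all exponents $p$ for which $L^p(G)$ has an unconditional Schauder frame, or an unconditional basis, of translates. We also extend the nonexistence theorem to every $p$ under a sharp integrability condition on the generator. Finally, we settle the problem of extending it to Gabor systems: for $1<p<2$, the space $L^p(\mathbb R)$ has no unconditional Gabor basis, but it does have an unconditional Gabor Schauder frame.

## 1. Introduction

A sequence $(x_j,x_j^*)$ in $X\times X^*$ is an *unconditional Schauder frame* for a Banach space $X$ if $x=\sum_jx_j^*(x)x_j$ unconditionally for every $x\in X$. Repetitions among the $x_j$ are immaterial, since the corresponding terms can be merged.

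Throughout, scalars are complex, $1\le p<\infty$, and $p'$ is the conjugate exponent. The group $G$ is **non-discrete, second countable and locally compact**, with left Haar measure $|\cdot|$. Translates are $L_\gamma g(x)=g(\gamma^{-1}x)$. Discrete groups are excluded because the translates of $\delta_e$ form an unconditional basis there.

The group is an *IN group* if it has a compact neighbourhood of the identity that is invariant under all conjugations. Abelian groups and compact groups are IN. The Heisenberg group and the $ax+b$ group are not.

### Previous results

- Lev and Tselishchev [LT1] proved that $L^p(\mathbb R)$ has no unconditional Schauder frame of translates for $1\le p\le2$. They noted extensions to $\mathbb R^d$, to finitely many generators, and to the circle for all $p$.
- For $p>2$ such frames exist in $L^p(\mathbb R^d)$, by Freeman, Odell, Schlumprecht and Zsák [FOSZ].
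- No $L^p(\mathbb R)$ has an unconditional basis of translates [OZ, OSSZ, FOSZ]. Freeman, Liehr and Taylor [FLT] recently constructed conditional bases of translates for $p\ge2$.
- Führ and Oussa [FO, Question 1.3] asked which non-discrete groups admit a Hilbert space frame of translates in $L^2(G)$. They excluded IN groups and constructed frames on large classes of Lie groups.
- For Gabor systems $\{e^{2\pi isx}g(x-t):(t,s)\in\Lambda\}$, Lev and Tselishchev [LT2] showed that for $p>2$ unconditional Schauder frames exist and unconditional bases do not. For $1<p<2$ they excluded both when the time shifts lie in a uniformly discrete set. They suspected that neither exists in general, and left this open.

### New results

**Theorem A.** *The following table states exactly when $L^p(G)$ has a system of the indicated kind consisting of translates of one function.*

| $G$ | Unconditional Schauder frame | Unconditional basis |
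|---|---|---|
| compact | never | never |
| non-compact and IN | iff $p>2$ | never |
| not IN | iff $p>1$ | iff $p=2$ |

*If $G$ is not IN, then $L^2(G)$ has Riesz bases of translates with both bounds arbitrarily close to $1$.*

Thus, for $1<p\le2$, the theorem of [LT1] holds precisely on IN groups. A Hilbert space frame and its dual form an unconditional Schauder frame, so Theorem A also answers the Führ–Oussa question for second countable groups: frames of translates exist exactly when $G$ is not IN.

The next result strengthens [LT1] already on $\mathbb R$.

**Theorem B.** *Let $G$ be an IN group.*

1. *Put $r=\min(p,p')$, and let $g_1,\dots,g_n\in L^p(G)\cap L^r(G)$. Consider all series $\sum_jc_jL_{\gamma_j}g_{i_j}$ that converge unconditionally in $L^p(G)$, with arbitrary $c_j,\gamma_j,i_j$. Their sums form a meagre subset of $L^p(G)$. Moreover, for each set $E$ of positive measure, some bounded compactly supported function agrees a.e. on $E$ with none of these sums.*
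2. *The exponent is sharp. If $G$ is non-compact and $p>2$, then some $g\in C_0(G)\cap\bigcap_{q>p'}L^q(G)$ generates an unconditional Schauder frame of translates for $L^p(G)$.*

For $p\le2$, part 1 puts no extra condition on the generators, so it contains the theorem of [LT1]. It needs no coefficient functionals, and the translations may depend on the function being expanded.

**Theorem C.** *Let $1<p<2$.*

1. *No Gabor system is an unconditional basis of $L^p(\mathbb R)$.*
2. *Some Gabor system, with suitable coefficient functionals, is an unconditional Schauder frame for $L^p(\mathbb R)$.*

So the expectation in [LT2] is correct for bases and false for frames.

### Standard facts

We write $\langle f,h\rangle=\int fh$ and denote independent random signs by $\epsilon_j$. We use the following facts; see [AK, W].

**(F1)** $L^p(G)$ is isometric to $L^p[0,1]$. It therefore has an unconditional basis if $p>1$. It has no unconditional Schauder frame if $p=1$ [BC, §4.3].

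**(F2)** $\mathbb E\|\sum\epsilon_jf_j\|_p\asymp\|(\sum|f_j|^2)^{1/2}\|_p$. The space $L^p$ has cotype $\max(2,p)$, and has type $2$ if $p\ge2$.

**(F3)** If $\sum x_j$ converges unconditionally, then the finite sums $\sum\theta_jx_j$ with $|\theta_j|\le1$ are uniformly bounded. The converse holds in reflexive spaces.

**(F4)** Suppose that $Uf=\sum y_j^*(f)x_j$ converges unconditionally for every $f$ and that $\|U-I\|<1$. Then $(x_j,y_j^*\circ U^{-1})$ is an unconditional Schauder frame [FOSZ, Lemma 3.1].

## 2. Proof of Theorem B(1)

We adapt the block estimate of [LT1] and the compact restriction method of [OSSZ].

We may assume that $E$ is compact. It suffices to prove the following.

**Claim.** *The restrictions to $E$ of all the sums lie in a countable union of compact subsets of $L^r(E)$.*

Indeed, a Rademacher sequence on $E$ has no convergent subsequence in $L^r(E)$. Hence the preimage of a compact subset of $L^r(E)$, either in $L^p(G)$ or in $L^\infty(E)$, is closed and nowhere dense. Both assertions then follow, the second by Baire's theorem.

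By splitting the series according to the generator, it is enough to prove the Claim for one generator $g$, with $\|g\|_p=1$.

Choose a compact symmetric neighbourhood $U$ of $e$ such that $\|L_ug-g\|_p\le1/2$ for $u\in U^2$. Let $(t_kU)_{k\ge1}$ be a maximal disjoint family of translates of $U$. It is finite or countable, and the sets $t_kU^2$ cover $G$.

*Coefficients.* Given an unconditionally convergent series $\sum c_jL_{\gamma_j}g$, partition its indices into sets $A_k$ with $\gamma_j\in t_kU^2$ for $j\in A_k$. For finite $A\subset A_k$, comparison with $L_{t_k}g$ gives
$$\Big\|\sum_{j\in A}|c_j|L_{\gamma_j}g\Big\|_p\ge\frac12\sum_{j\in A}|c_j|.$$
Give each block one random sign and apply (F2) and (F3). It follows that the sequence $b_k=\sum_{j\in A_k}|c_j|$ belongs to $\ell^{\max(2,p)}\subset\ell^{r'}$.

*Local norms.* Put $d_k=\sup_{u\in U^2}\|L_{t_ku}g\|_{L^r(E)}$. Then
$$d_k^r\le\int_{U^2t_k^{-1}E}|g|^r.$$
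Let $W$ be a compact invariant neighbourhood of $e$, and cover $E$ by sets $z_1W,\dots,z_mW$. If $x\in U^2t_k^{-1}E$, then
$$t_kU\subset Ex^{-1}U^3\subset\bigcup_{i\le m}z_ix^{-1}WU^3.$$
By disjointness, this holds for at most $m|WU^3|/|U|$ indices $k$. Consequently $(d_k)\in\ell^r$.

*Compactness.* Consider all series with $\|b\|_{r'}\le M$. Their restrictions converge absolutely in $L^r(E)$. The blocks with $k>K$ contribute at most $M(\sum_{k>K}d_k^r)^{1/r}$, which tends to zero uniformly.

The sum of the remaining blocks lies in $KM$ times the closed absolutely convex hull of the compact set
$$\{(L_{t_ku}g)|_E:k\le K,\ u\in U^2\}.$$
This hull is compact. Hence the restricted sums form a totally bounded set. Taking the union over $M\in\mathbb N$ proves the Claim. ∎

## 3. The geometry of non-IN groups

**Lemma 1.** *Suppose that $G$ is not IN. For every compact set $K$, neighbourhood $V$ of $e$, and $N\in\mathbb N$, there are $y\in G$ and $v_1,\dots,v_N\in V$ such that*
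$$K,\ v_1yK,\ \dots,\ v_NyK$$
*are pairwise disjoint.*

This is in the spirit of the Schlichting and Bergman–Lenstra theorems on uniformly commensurable subgroups. We prove it by the standard minimal-norm fixed point argument.

*Proof.* We may assume that $V$ is compact and symmetric and that $|K|>0$. Suppose that the conclusion fails.

At most $|KK^{-1}K|/|K|$ pairwise disjoint left translates of $K$ can meet $K$. So there is $n$ such that, for every $y$, any disjoint family of sets $vyK$ with $v\in V$ has at most $n$ members.

A maximal such family shows that $y^{-1}Vy$ is covered by $n$ left translates of $Q=KK^{-1}$. In particular $|Vy|\le n|Q|$ for all $y$. The modular function is therefore bounded, so $G$ is unimodular.

One of these translates of $Q$ meets $y^{-1}Vy$ in a set $A$ with $|A|\ge|V|/n$. For $a\in A$ we have $a^{-1}A\subset y^{-1}V^2y\cap Q^2$. Thus
$$|y^{-1}V^2y\cap Q^2|\ge|V|/n\qquad(y\in G).\tag{1}$$

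The operators $\beta_yf(x)=f(y^{-1}xy)$ are unitary on $L^2(G)$. Let $\xi$ be the element of minimal norm in the closed convex hull of $\{\beta_y1_{V^2}:y\in G\}$. By uniqueness, every $\beta_y$ fixes $\xi$. By (1), $\int_{Q^2}\xi\ge|V|/n$, so $\xi\ne0$.

The function $\omega(x)=\int(L_x\xi)\overline\xi$ lies in $C_0(G)$, and $\omega(e)>0$. It is conjugation invariant because $\beta_yL_x\beta_y^{-1}=L_{yxy^{-1}}$. Hence $\{|\omega|\ge\omega(e)/2\}$ is a compact invariant neighbourhood of $e$, a contradiction. ∎

## 4. Frames of translates

**Proposition 2.** *Consider either of the following cases.*

- *(a) $G$ is not IN, $p>1$, and $\mathcal F=C_0(G)\cap L^1(G)$.*
- *(b) $G$ is non-compact and IN, $p>2$, and $\mathcal F=C_0(G)\cap\bigcap_{q>p'}L^q(G)$.*

*Give $\mathcal F$ its natural Fréchet topology. Then every $g$ in a dense $G_\delta$ subset of $\mathcal F$ generates an unconditional Schauder frame of translates for $L^p(G)$.*

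Case (b) gives Theorem B(2). Its construction adapts that of [FOSZ], with a different normalization.

*Proof.* The space $\mathcal F$ embeds continuously in $L^p$, and $C_c(G)$ is dense in it. For $h\in L^p$ and $\varepsilon>0$, let $\mathcal O(h,\varepsilon)$ be the set of $g\in\mathcal F$ for which there are $a>0$, $N\in\mathbb N$ and $\gamma_1,\dots,\gamma_N\in G$ with
$$\sup_{|\theta_i|\le1}\Big\|\frac1N\sum_{i=1}^N\theta_i\big(a^{-1}L_{\gamma_i}g-h\big)\Big\|_p<\varepsilon.\tag{2}$$
This set is open. To prove that it is dense, we may assume that $h\in C_c(G)$, and it suffices to approximate a given $\varphi\in C_c(G)$.

*Density in case (a).* Fix an arbitrarily small $a>0$. Choose $V$ with $\|L_vh-h\|_p<\varepsilon/2$ for $v\in V$, and apply Lemma 1 with $K=\operatorname{supp}\varphi$. Put
$$g=\varphi+aL_{y^{-1}}h,\qquad\gamma_i=v_iy.$$
Then $\|g-\varphi\|_q=a\|h\|_q$ for all $q$, and
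$$a^{-1}L_{\gamma_i}g-h=a^{-1}L_{\gamma_i}\varphi+(L_{v_i}h-h).$$
By disjointness of supports, the left side of (2) is at most $a^{-1}N^{-1/p'}\|\varphi\|_p+\varepsilon/2$. This is less than $\varepsilon$ for large $N$.

*Density in case (b).* Let $W$ be a compact symmetric invariant neighbourhood of $e$. Note that $(\gamma W)^{-1}=\gamma^{-1}W$.

Choose $\gamma_1,\gamma_2,\dots$ inductively so that each of the families $(\gamma_iW)_i$ and $(\gamma_i\gamma_l^{-1}W)_{l<i}$ is disjoint. This is possible: at step $i$ the sets $\gamma_l^{-1}W$, $l<i$, are already disjoint, and the remaining requirements only exclude $\gamma_i$ from a compact set. Taking inverses shows that the family $(\gamma_i\gamma_l^{-1}W)_{l>i}$ is also disjoint.

Every $u\in C_c(G)$ is a finite sum of functions supported in sets $Wz$. Hence, whenever $\sigma_1W,\dots,\sigma_MW$ are disjoint and $|\theta_j|\le1$,
$$\Big\|\sum_{j\le M}\theta_jL_{\sigma_j}u\Big\|_q\le C_{u,q}M^{1/q}\qquad(1\le q\le\infty).\tag{3}$$

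For a constant $A>0$, put $a=AN^{-1/p'}$ and $g=\varphi+a\sum_{l\le N}L_{\gamma_l^{-1}}h$. Then
$$a^{-1}L_{\gamma_i}g-h=a^{-1}L_{\gamma_i}\varphi+\sum_{l\ne i}L_{\gamma_i\gamma_l^{-1}}h.$$
By (3), the left side of (2) is at most $C(A^{-1}+N^{2/p-1})$, and $\|g-\varphi\|_q\le C_qAN^{1/q-1/p'}$. Fix $A$ large and let $N\to\infty$. Then (2) eventually holds, and $g\to\varphi$ in $\mathcal F$.

*The frame.* Let $(h_k,h_k^*)$ be an unconditional basis of $L^p(G)$, and choose $\varepsilon_k>0$ with $\sum\varepsilon_k\|h_k^*\|\le1/2$. By Baire's theorem, $\bigcap_k\mathcal O(h_k,\varepsilon_k)$ is a dense $G_\delta$ set. For $g$ in this set, take the data $a_k,N_k,\gamma_{k,i}$ from (2) and define
$$Uf=\sum_k\sum_{i\le N_k}\frac{h_k^*(f)}{N_ka_k}L_{\gamma_{k,i}}g.$$
Insert finitely supported multipliers $|\theta_{k,i}|\le1$. The resulting sum is within $\|f\|_p/2$ of
$$\sum_k\Big(\frac1{N_k}\sum_i\theta_{k,i}\Big)h_k^*(f)h_k,$$
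whose norm is at most $C\|f\|_p$. By (F3) the series converges unconditionally, and the same estimate gives $\|U-I\|\le1/2$. Apply (F4). ∎

## 5. Riesz bases of translates

**Proposition 3.** *If $G$ is not IN and $0<\eta<1$, then there is a complete system $(L_\gamma g)_{\gamma\in\Gamma}$ in $L^2(G)$ such that, for all finitely supported $c$,*
$$(1-\eta)\|c\|_2\le\Big\|\sum c_\gamma L_\gamma g\Big\|_2\le(1+\eta)\|c\|_2.$$

We repeatedly capture a fixed fraction of an orthogonal residual. A related scheme is used for non-negative bases in [FPT].

*Proof.* Put $\tau=\eta/2$ and $\kappa=(1-\tau^2/4)^{1/2}<1$. For $g\in C_c(G)$ and a finite nonempty $F\subset G$, call $(g,F)$ *admissible* if $|\|g\|_2-1|<\tau$ and
$$1-\eta<\Big\|\sum_{\gamma\in F}c_\gamma L_\gamma g\Big\|_2<1+\eta\quad\text{whenever }\|c\|_2=1.\tag{4}$$
Write $H(g,F)=\operatorname{span}\{L_\gamma g:\gamma\in F\}$.

**Extension step.** *Given an admissible $(g,F)$, $f\in C_c(G)$ and $\varepsilon>0$, there is an admissible $(g',F')$ with $F'\supset F$, $\|g'-g\|_2<\varepsilon$, and*
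$$\operatorname{dist}(f,H(g',F'))\le\kappa\operatorname{dist}(f,H(g,F))+\varepsilon.\tag{5}$$

We may assume that $f\notin H(g,F)$. Write $f=f_0+\rho h$, where $f_0\in H(g,F)$, $\rho>0$, and $h\in C_c(G)$ is a unit vector orthogonal to $H(g,F)$.

Let $K$ be a compact set containing the supports of $g$, $h$ and all $L_\gamma g$ with $\gamma\in F$. Apply Lemma 1 with $V=\{v:\|L_vh-h\|_2<1/N\}$, and put
$$\gamma_i=v_iy,\qquad F'=F\cup\{\gamma_1,\dots,\gamma_N\},\qquad g'=g+\tau N^{-1/2}L_{y^{-1}}h.$$
The $\gamma_i$ are distinct and lie outside $F$. Define model vectors
$$z_\gamma=L_\gamma g\quad(\gamma\in F),\qquad z_{\gamma_i}=L_{\gamma_i}g+\tau N^{-1/2}h.$$
They satisfy
$$\sum_{\gamma\in F'}\|L_\gamma g'-z_\gamma\|_2^2\le\tau^2\big(\#F/N+N^{-2}\big)\longrightarrow0.\tag{6}$$
By orthogonality,
$$\Big\|\sum_{F'}c_\gamma z_\gamma\Big\|_2^2=\Big\|\sum_Fc_\gamma L_\gamma g\Big\|_2^2+\|g\|_2^2\sum_i|c_{\gamma_i}|^2+\frac{\tau^2}N\Big|\sum_ic_{\gamma_i}\Big|^2.$$
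The last term is at most $\tau^2\sum_i|c_{\gamma_i}|^2$. Since $1-\eta<\|g\|_2$ and $\|g\|_2+\tau<1+\eta$, the model vectors satisfy the bounds in (4) with a margin independent of $N$. By (6), $(g',F')$ is admissible for large $N$.

Let $w=N^{-1/2}\sum_iz_{\gamma_i}$. Its inner product with $h$ is $\tau$, and $\|w\|_2^2=\|g\|_2^2+\tau^2\le4$. Hence $f_0+\rho\tau\|w\|_2^{-2}w$ is within $\kappa\rho$ of $f$. Its coefficients with respect to $(z_\gamma)$ have $\ell^2$ norm independent of $N$. So (6) gives (5) for large $N$, which proves the extension step.

Repeating the step finitely many times makes the distance from $f$ arbitrarily small, with an arbitrarily small total change of $g$.

Now take a sequence $(f_n)\subset C_c(G)$ dense in $L^2(G)$. Start with $F=\{e\}$ and any $g\in C_c(G)$ of norm one. Inductively choose admissible pairs $(g_n,F_n)$ with $F_n$ increasing, and nested closed balls $B_n\subset L^2(G)$ centred at $g_n$ with positive radii tending to zero. We require that every $g\in B_n$ satisfy (4) for $F_n$, and also
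$$\operatorname{dist}(f_n,H(g,F_n))<1/n.$$
This is possible because both conditions are open in $g$. The common point of the balls, together with $\Gamma=\bigcup F_n$, has the required properties. ∎

## 6. No unconditional bases when p ≠ 2

Gaposhkin [Ga] excluded uniformly bounded normalized unconditional bases in $L^p$, $p\ne2$, on sets of finite measure. We need a version that allows infinite measure, where mass can escape to infinity.

**Proposition 4.** *Let $\mu\ne0$ be $\sigma$-finite and non-atomic, and let $1<p<\infty$, $p\ne2$. No normalized unconditional basis $(x_j)$ of $L^p(\mu)$ satisfies*
$$\lim_{\delta\to0}\ \sup_j\ \sup_{\mu(E)\le\delta}\int_E|x_j|^p=0.\tag{7}$$

*Proof.* Suppose that such a basis exists. Its biorthogonal functions $x_j^*$ form a bounded unconditional basis of $L^{p'}$. The functions $\rho_j=|x_jx_j^*|$ satisfy
$$\int\rho_j\ge1,\qquad\lim_{\delta\to0}\ \sup_j\ \sup_{\mu(E)\le\delta}\int_E\rho_j=0,\tag{8}$$
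the second by Hölder's inequality. We will use only (8) and the norm boundedness of the two bases. These conditions are symmetric, so we may assume that $p>2$. Put $q=p'<2$.

Define the square functions
$$\mathcal Sf=\Big(\sum_j|\langle f,x_j^*\rangle x_j|^2\Big)^{1/2},\qquad\mathcal S'h=\Big(\sum_j|\langle x_j,h\rangle x_j^*|^2\Big)^{1/2}.$$
By (F2), $\|\mathcal Sf\|_p\le C\|f\|_p$ and $\|\mathcal S'h\|_q\le C\|h\|_q$. Fix a set $A$ with $0<\mu(A)<\infty$.

*Step 1. For every $\varepsilon>0$ there is a set $B$ of finite measure such that $\|1_{B^c}\mathcal S'h\|_q\le\varepsilon$ whenever $|h|\le1_A$.*

Otherwise we can inductively choose $|h_m|\le1_A$ and disjoint sets $B_m$ of finite measure with $\|1_{B_m}\mathcal S'h_m\|_q>\varepsilon$. Pointwise, $\mathcal S'$ is a seminorm, so Jensen's inequality gives
$$\mathbb E\Big[\mathcal S'\Big(\sum_{m\le M}\epsilon_mh_m\Big)^q\Big]\ge\max_{m\le M}(\mathcal S'h_m)^q.$$
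Integrating, we obtain $M\varepsilon^q\le C\,\mathbb E\|\sum_{m\le M}\epsilon_mh_m\|_q^q\le CM^{q/2}$. This is false for large $M$.

*Step 2. Discarding the indices that live outside $B$.* Put $J=\{j:\int_B\rho_j\ge1/2\}$. If $j\notin J$, then $\int_{B^c}\rho_j\ge1/2$. Hence, for $|h|\le1_A$,
$$\sum_{j\notin J}|\langle h,x_j^*\rangle\langle x_j,h\rangle|\le2\int_{B^c}\mathcal Sh\,\mathcal S'h\le C\varepsilon.$$
Fix $\varepsilon$ and $B$ so that this bound is at most $\mu(A)/2$. Let $P$ be the basis projection onto the indices in $J$. For real $h$ with $|h|=1_A$ we have $\langle h,h\rangle=\mu(A)$, and therefore
$$\operatorname{Re}\langle Ph,h\rangle\ge\mu(A)/2.\tag{9}$$

*Step 3. The projection $P$ factors through $\ell^2$.* By (8) and Chebyshev's inequality, there is $t>0$ such that $\int_{\{|x_j^*|>t\}}\rho_j\le1/4$ for all $j$. For $j\in J$ this gives $\int_B|x_j|\ge1/(4t)$, so $\int_B|x_j|^2\ge c>0$. Using type $2$ for the first inequality below, we get
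$$\|Pf\|_p^2\le C\sum_{j\in J}|\langle f,x_j^*\rangle|^2\le C'\int_B(\mathcal Sf)^2\le C''\|f\|_p^2.\tag{10}$$

*Step 4. The contradiction.* Partition $A$ into sets $A_1,\dots,A_n$ of equal measure, and let $h=\sum_i\epsilon_i1_{A_i}$. By (10),
$$\sum_i\|P1_{A_i}\|_p^2\le C\sum_i\sum_{j\in J}|\langle1_{A_i},x_j^*\rangle|^2=C\,\mathbb E\sum_{j\in J}|\langle h,x_j^*\rangle|^2,$$
and the right side is bounded independently of $n$. Averaging (9) over the signs now gives
$$\frac{\mu(A)}2\le\sum_i|\langle P1_{A_i},1_{A_i}\rangle|\le Cn^{1/2-1/q}.$$
The right side tends to zero, a contradiction. ∎

Translates of a fixed function satisfy (7), and so do its time-frequency shifts. In particular, **Theorem C(1) follows**.

**Proof of Theorem A.** The case $p=1$ is (F1). Theorem B(1) excludes frames on IN groups for $p\le2$. It also excludes them on compact groups for every $p$, since there $L^p\subset L^r$. Proposition 2 supplies frames in all remaining cases.

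For $p\ne2$, bases are excluded by Proposition 4 and (F1). For $p=2$ they are excluded on IN groups by Theorem B(1), and they exist on all other groups by Proposition 3. ∎

## 7. Gabor frames: proof of Theorem C(2)

Fix $1<p<2$. In this section $q=p'>2$ and $r=(q/2)'\in(1,\infty)$. Write
$$e_s(x)=e^{2\pi isx},\qquad T_tu(x)=u(x-t),\qquad u^{(R)}(x)=Ru(Rx).$$
In particular $u^{(0)}=0$.

The window will be a sum $g=\sum a_m\psi_m$, where $\psi_m$ serves the $m$-th frequency band. Averaging over many modulations suppresses the earlier summands, and the later ones are negligible. Each of these modulations of $\psi_m$ has a spectral gap at the origin, which yields unconditional convergence.

### 7.1. The sets of modulations

For a finite set $S\subset\{0,\dots,n\}$, write
$$N=\#S,\qquad D=\sum_{s\in S}e_s,\qquad P=|D|^2/N.$$
The function $P$ is even, and $\int_0^1P=1$.

**Lemma 5.** *For each $0<\varepsilon<1$ there are pairs $(S,n)$, indexed by $d\in\mathbb N$, such that $|\widehat P(k)|\le\varepsilon$ for all $k\ne0$, and*
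$$N^{-1/2}\big(n^{1/q}+\|D\|_{L^p[0,1]}\big)\longrightarrow0\qquad(d\to\infty).$$

*Proof.* Choose $Q\subset\{0,\dots,b-1\}$ by including each point independently with probability $\rho=\varepsilon/4$. For $k\ne0$, the quantity $\#(Q\cap(Q+k))$ has mean at most $\rho^2b$. Changing one choice changes it by at most $2$.

By the bounded differences inequality and a union bound over $0<|k|<b$, for every large $b$ there is a set $Q$ with
$$\#Q\ge\rho b/2,\qquad\#(Q\cap(Q+k))\le2\rho^2b\le\varepsilon\,\#Q\quad(k\ne0).$$
Put $B=2b$. Since $q>2$, we can fix $b$ so large that also $\#Q>B^{2/q}$. Let
$$S=\Big\{\sum_{i=0}^{d-1}s_iB^i:s_i\in Q\Big\},\qquad n=B^d.$$
Then $N=(\#Q)^d$, so $n^{1/q}N^{-1/2}\to0$.

Set $\alpha_k=\#(Q\cap(Q+k))/\#Q$. An integer has at most one representation $\sum_{i<d}k_iB^i$ with $|k_i|<b$. Therefore
$$\widehat P\Big(\sum_ik_iB^i\Big)=\prod_i\alpha_{k_i},$$
and all other coefficients vanish. This gives the bound on $\widehat P$.

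The rest is the classical singularity argument for Riesz products. Choose $k\ne0$ with $\alpha=\alpha_k>0$, and let $Z=d^{-1}\sum_{i<d}e_{kB^i}$. The product formula gives
$$\int_0^1|Z|^2=\frac1d,\qquad\int_0^1|Z-\alpha|^2P=\frac{1-\alpha^2}d.$$
For $E=\{x\in[0,1]:|Z(x)|>\alpha/2\}$, both $|E|$ and $\int_{[0,1]\setminus E}P$ thus tend to zero. By Hölder's inequality,
$$\int_0^1P^{p/2}\le|E|^{1-p/2}+\Big(\int_{[0,1]\setminus E}P\Big)^{p/2}\longrightarrow0.$$
This says that $N^{-1/2}\|D\|_{L^p[0,1]}\to0$. ∎

### 7.2. The window

Fix a real even Schwartz function $\phi$ with $\widehat\phi=1$ on $[-1/8,1/8]$ and $\operatorname{supp}\widehat\phi\subset[-1/4,1/4]$. Fix $\Phi(x)=C_0/(1+x^2)$ with $\Phi\ge|\phi|$. Choose $\eta_m>0$, $m\ge0$, with
$$8\|\phi\|_1\sum_m\eta_m<1.$$
We use the norm $[u]=\sum_{l\in\mathbb Z}\|u\|_{L^p[l,l+1]}$, which dominates $\|u\|_p$.

Let $P$ come from Lemma 5, and let $u\in\{\phi,\Phi\}$. Then $\|u(P-1)\|_1\le C$. The Fourier transform of $u(P-1)$ is $\sum_{k\ne0}\widehat P(k)\widehat u(\cdot-k)$, which is bounded by $C\varepsilon$. Riesz–Thorin interpolation gives:

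$(*)$ *The norms of convolution with $(u(P-1))^{(R)}$ on $L^p$ and on $L^r$ tend to zero with $\varepsilon$, uniformly in $d$ and $R$.*

Start with $R_{-1}=0$, $R_0=1$, $S_0=\{0\}$, $a_0=1$ and $\psi_0=\phi$. At stage $m\ge1$ we choose a pair $(S_m,n_m)$ from Lemma 5, with associated $N_m,D_m,P_m$, and an integer $K_m\ge16$. We then put
$$R_m=K_mn_mR_{m-1},\qquad\psi_m=\phi^{(R_m)}-(\phi\overline{D_m})^{(R_{m-1})}.$$
For $m\ge0$ and $s\in S_m$, set
$$\psi_{m,s}=e_{sR_{m-1}}\psi_m,\qquad w_m=\frac1{N_m}\sum_{s\in S_m}\psi_{m,s}.$$
For $m\ge1$ we have
$$\widehat{\psi_{m,s}}(\xi)=\widehat\phi\Big(\frac{\xi-sR_{m-1}}{R_m}\Big)-\sum_{s'\in S_m}\widehat\phi\Big(\frac\xi{R_{m-1}}-s+s'\Big).$$
Both terms equal $1$ when $|\xi|\le R_{m-1}/8$, and both vanish when $|\xi|\ge R_m/2$. Hence, for all $m\ge0$,
$$\operatorname{supp}\widehat{\psi_{m,s}}\subset\Omega_m:=\{R_{m-1}/8\le|\xi|\le R_m/2\}.\tag{11}$$

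The parameters at stage $m$ are chosen in two steps.

*First choose $\varepsilon$ and $K_m$.* We have
$$w_m=\phi^{(R_m)}N_m^{-1}D_m(R_{m-1}\,\cdot)-(\phi P_m)^{(R_{m-1})}.$$
Since $|N_m^{-1}D_m(x)-1|\le2\pi n_m|x|$, the first term is within $C/K_m$ of $\phi^{(R_m)}$ in $L^1$. By $(*)$ we can fix $\varepsilon$ and $K_m$ so that, for every $d$,
$$\big\|\big(w_m-\phi^{(R_m)}+\phi^{(R_{m-1})}\big)*u\big\|_p\le\eta_m\|u\|_p,\tag{12}$$
$$\big\|(\Phi(P_m-1))^{(R_{m-1})}*u\big\|_r\le\eta_m\|u\|_r.\tag{13}$$
For $m=0$, both left sides vanish.

*Then choose $d$ and $a_m$.* Since $R_{m-1}$ is a positive integer, Lemma 5 gives
$$[\psi_m]\le CR_m^{1/q}+C(R_{m-1})\|D_m\|_{L^p[0,1]}=o(N_m^{1/2})\qquad(d\to\infty).$$
Let
$$G_m=\sum_l\sup_{[l,l+1]}\Big|\sum_{j<m}a_j\psi_j\Big|<\infty,\qquad a_m=\frac{1+G_m}{\eta_mN_m^{1/2}}.$$
Take $d$ so large that $a_m[\psi_m]\le2^{-m}\min_{j<m}\eta_ja_j$.

Define $g=\sum_{m\ge0}a_m\psi_m$. Then $[g]<\infty$, so $g\in L^p(\mathbb R)$. With $G_0=0$, for every $m\ge0$ we have
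$$G_mN_m^{-1/2}\le\eta_ma_m,\qquad\Big[\sum_{j>m}a_j\psi_j\Big]\le\eta_ma_m.\tag{14}$$

### 7.3. The system and the error terms

Let $\Delta_m$ be convolution with $\phi^{(4R_m)}-\phi^{(R_{m-1}/2)}$. Its symbol $\sigma_m$ equals $1$ on $\Omega_m$. The supports of the $\sigma_m$ have bounded overlap, and $|\sigma_m|+|\xi\sigma_m'|\le C$. The Mikhlin multiplier theorem [Gr] and (F2) therefore give the Littlewood–Paley inequality
$$\Big\|\Big(\sum_m|\Delta_mu|^2\Big)^{1/2}\Big\|_t\le C_t\|u\|_t\qquad(1<t<\infty).\tag{15}$$
Also $\|\Delta_mf\|_p\le2\|\phi\|_1\|f\|_p$.

For $m\ge0$, $k\in\mathbb Z$ and $s\in S_m$, define
$$x_{m,k,s}=T_{k\delta_m}(e_{sR_{m-1}}g),\qquad y^*_{m,k,s}(f)=\frac1{N_ma_m}\int_{k\delta_m}^{(k+1)\delta_m}\Delta_mf.$$
Up to unimodular constants, the $x_{m,k,s}$ are time-frequency shifts of $g$.

We now choose the steps $\delta_m\in(0,1]$. Let $\beta_{m,l}$ be the supremum of the $L^p[l,l+1]$ norms of the functions
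$$\frac1{N_m}\sum_{s\in S_m}\theta_s\Big(a_m^{-1}T_{-\tau}(e_{sR_{m-1}}g)-\psi_{m,s}\Big),\qquad|\theta_s|\le1,\quad0\le\tau\le\delta_m.$$
For $\tau=0$, such a function equals $a_m^{-1}\chi\sum_{j\ne m}a_j\psi_j$, where $\chi=N_m^{-1}\sum_s\theta_se_{sR_{m-1}}$. We have $|\chi|\le1$ and
$$\|\chi\|_{L^p[l,l+1]}\le\|\chi\|_{L^2[l,l+1]}\le N_m^{-1/2}.$$
By (14), the suprema for $\tau=0$ sum over $l$ to at most $2\eta_m$.

The additional error from $0\le\tau\le\delta_m$ tends to zero with $\delta_m$ for each $l$. It is dominated by the summable sequence $2a_m^{-1}\|g\|_{L^p[l,l+2]}$. So we can fix $\delta_m$ such that $\sum_l\beta_{m,l}\le3\eta_m$.

For $h\in L^q$, put $E_m(t)=\sum_l\beta_{m,l}\|h\|_{L^q[t+l,t+l+1]}$. For $k\delta_m\le t<(k+1)\delta_m$, take $\tau=t-k\delta_m$ and suitable phases $\theta_s$. This gives
$$\frac1{N_m}\sum_{s\in S_m}\big|\langle a_m^{-1}x_{m,k,s}-T_t\psi_{m,s},h\rangle\big|\le E_m(t),\qquad\|E_m\|_q\le3\eta_m\|h\|_q.\tag{16}$$

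### 7.4. The main estimate

Put $H_m(t)=N_m^{-1}\sum_{s\in S_m}|\langle T_t\psi_{m,s},h\rangle|$. We claim that
$$\Big\|\Big(\sum_mH_m^2\Big)^{1/2}\Big\|_q\le C\|h\|_q.\tag{17}$$

By (11), we may replace $h$ by $h_m=\Delta_mh$ in the definition of $H_m$. We then estimate the two summands of $\psi_m$ separately. The first contributes at most
$$|\phi^{(R_m)}|*|h_m|\le C\big(\Phi^{(R_m)}*|h_m|^2\big)^{1/2}.$$

The second is present only for $m\ge1$. Its pairings are $\int\phi ve_s$, where $v(y)=\overline{D_m(y)}\,h_m(t+y/R_{m-1})$. Periodization, Parseval's identity and Cauchy–Schwarz give
$$\sum_{s\in\mathbb Z}\Big|\int\phi ve_s\Big|^2=\int_0^1\Big|\sum_l(\phi v)(y+l)\Big|^2dy\le C\int\Phi|v|^2=CN_m\big((\Phi P_m)^{(R_{m-1})}*|h_m|^2\big)(t).$$
Applying Cauchy–Schwarz in $s$, we conclude that
$$H_m^2\le C\,\nu_m*|h_m|^2,\qquad\nu_m=\Phi^{(R_m)}+(\Phi P_m)^{(R_{m-1})}.$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $0\le u\in L^r$,
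$$\sup_m\nu_m*u\le C\mathcal Mu+\sum_m\big|(\Phi(P_m-1))^{(R_{m-1})}*u\big|.$$
By (13), the right side has $L^r$ norm at most $C\|u\|_r$. Since the $\nu_m$ are even, (15) gives
$$\int u\sum_mH_m^2\le C\int\Big(\sup_m\nu_m*u\Big)\sum_m|h_m|^2\le C\|u\|_r\|h\|_q^2.$$
Duality between $L^r$ and $L^{q/2}$ proves (17).

### 7.5. Conclusion

By (15), (16) and (17),
$$\sum_{m,k,s}|y^*_{m,k,s}(f)|\,|\langle x_{m,k,s},h\rangle|\le\sum_m\int|\Delta_mf|\,(H_m+E_m)\le C\|f\|_p\|h\|_q.$$
By (F3), the series $Uf=\sum y^*_{m,k,s}(f)x_{m,k,s}$ converges unconditionally in $L^p$.

Let $U_mf$ be the part of this series with first index $m$. By (16),
$$\|U_mf-w_m*\Delta_mf\|_p\le3\eta_m\|\Delta_mf\|_p.$$
The spectrum of $\phi^{(R_m)}-\phi^{(R_{m-1})}$ lies in $\Omega_m$, where $\sigma_m=1$. Combining this with (12) yields
$$\big\|U_mf-(\phi^{(R_m)}-\phi^{(R_{m-1})})*f\big\|_p\le8\|\phi\|_1\eta_m\|f\|_p.$$
The convolutions telescope, and $\phi^{(R_m)}*f\to f$ in $L^p$. Hence
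$$\|U-I\|\le8\|\phi\|_1\sum_m\eta_m<1.$$
By (F4), the system $(x_{m,k,s},\,y^*_{m,k,s}\circ U^{-1})$ is an unconditional Schauder frame for $L^p(\mathbb R)$. ∎

## References

[AK] F. Albiac, N. Kalton, *Topics in Banach Space Theory*, 2nd ed., Springer, 2016.

[BC] M. Berasategui, D. Carando, Unconditional Schauder frames of translates in $L_p(\mathbb R^d)$, *Israel J. Math.* 238 (2020), 687–713.

[FLT] D. Freeman, L. Liehr, M. A. Taylor, Structured coordinate systems in $L^p(\mathbb R)$, arXiv:2610.18709.

[FO] H. Führ, V. Oussa, Groups with frames of translates, arXiv:1802.02658.

[FOSZ] D. Freeman, E. Odell, Th. Schlumprecht, A. Zsák, Unconditional structures of translates for $L_p(\mathbb R^d)$, *Israel J. Math.* 203 (2014), 189–209.

[FPT] D. Freeman, A. M. Powell, M. A. Taylor, A Schauder basis for $L_2$ consisting of non-negative functions, *Math. Ann.* 381 (2021).

[Ga] V. F. Gaposhkin, On unconditional bases in $L^p$ ($p>1$) spaces, *Uspekhi Mat. Nauk* 13 (1958), no. 4, 179–184.

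[Gr] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[LT1] N. Lev, A. Tselishchev, There are no unconditional Schauder frames of translates in $L^p(\mathbb R)$, $1\le p\le2$, arXiv:2312.01757.

[LT2] N. Lev, A. Tselishchev, Gabor unconditional bases and frames in $L^p(\mathbb R)$, arXiv:2605.17970.

[OSSZ] E. Odell, B. Sari, Th. Schlumprecht, B. Zheng, Systems formed by translates of one element in $L_p(\mathbb R)$, *Trans. Amer. Math. Soc.* 363 (2011).

[OZ] T. E. Olson, R. A. Zalik, Nonexistence of a Riesz basis of translates, in *Approximation Theory (Memphis, TN, 1991)*, Dekker, 1992.

[W] P. Wojtaszczyk, *Banach Spaces for Analysts*, Cambridge University Press, 1991.
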